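\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\Ha}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Refined regularity: the sharp kernel condition]{The sharp kernel condition for refined regularity of nonlocal elliptic equations, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Li, Wu and Xin showed that the interior H\"older and Schauder norms of a nonnegative solution of $(-\Delta)^su=f$ are controlled by local data alone. We determine all symmetric L\'evy operators of order $2s$ that have this property at every small scale. For each $\beta>0$, the estimate of order $\beta$ holds if and only if the L\'evy measure has regularity of order $\beta-2s$ relative to its own local mass. The measure may be singular and need not be homogeneous. We also show that a local modulus of continuity of any kind is equivalent to Harnack's inequality, and always improves to a H\"older modulus.

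As applications, we prove that universal singularity and decay estimates for a stable Lane--Emden equation are equivalent to Harnack's inequality together with a Liouville theorem, and we establish them in the whole subcritical range for a class of anisotropic kernels.
\end{abstract}

\maketitle

\section{Introduction and main results}

The fractional Laplacian describes a particle that jumps in all directions at the same rate. When some directions or lengths are preferred, one is led to the operators
\begin{equation}\label{L}
Lu(x)=\frac12\int_{\R^n}\big(2u(x)-u(x+y)-u(x-y)\big)\,K(dy),
\end{equation}
where $K$ is a nonnegative symmetric measure on $\R^n\setminus\{0\}$ with $\int\min\{1,|y|^2\}K(dy)<\infty$. Fix $n\ge1$, $0<s<1$ and $0<\lambda\le\Lambda$. We write $L\in\A$ if the symbol $A(\xi)=\int(1-\cos\xi\cdot y)K(dy)$ satisfies
\begin{equation}\label{ell}
\lambda|\xi|^{2s}\le A(\xi)\le\Lambda|\xi|^{2s}\quad\text{for }|\xi|\ge1 .
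\end{equation}
This class includes the general elliptic operators of order $2s$ in \cite{FR}, and their truncated and tempered versions.

The usual interior estimates for $Lu=f$ involve a norm of $u$ over all of $\R^n$ \cite{RS,FR}. For solutions that change sign this cannot be avoided \cite{DSV}. It is an obstacle in blow-up arguments, where the rescaled solutions are bounded only on large balls. Chen, Li, Wu and Xin \cite{CLWX} removed the global norm for nonnegative solutions of $(-\Delta)^su=f$ in $B_1$. They proved that
\begin{equation}\label{old}
\|u\|_{C^{2s+\alpha}(B_{1/2})}\le C\big(\|f\|_{C^\alpha(\bar B_1)}+\|u\|_{L^\infty(B_1)}\big),\qquad 2s+\alpha\notin\mathbb N,
\end{equation}
together with a $C^{2s}$ estimate for bounded $f$ and Ln-Lipschitz estimates at integer orders. They also observed that $\|u\|_{L^\infty(B_1)}$ can be replaced by an infimum. An earlier version for $u\in\dot H^s$ is in \cite{JLX}, and a parabolic version is in \cite{CGL}. The proof of \eqref{old} in \cite{CLWX} rests on the explicit Poisson kernel of the ball.

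For other kernels, nonnegative solutions may behave much worse. Harnack's inequality can fail \cite{BS,BC}, and Bogdan and Sztonyk \cite{BS} showed that for homogeneous $K$ it is equivalent to a relative Kato condition. Without homogeneity, sufficient conditions are known for Harnack's inequality \cite{KM,G} and for gradient estimates \cite{KR,GJZ}. We know of no necessary and sufficient condition for estimates like \eqref{old}, even for homogeneous $K$. So we ask:

\medskip
\emph{For which $L\in\A$, and up to which order, do local data control the regularity of nonnegative solutions?}
\medskip

We answer this question for every operator in $\A$ and every order. As in \cite{CLWX}, the solution is split into a potential and a nonnegative harmonic function $h$. In place of the Poisson kernel we use the identity $Ph=J*h$, where $J$ is the part of $K$ away from the origin and $P$ is an elliptic operator of short range. Testing this identity and using $h\ge0$, we bound the integral of $h$ against the \emph{local mass} of $K$. Regularity of $K$ relative to that mass therefore passes to $h$. For the converse we put a point mass outside the ball and recover $K$ from the harmonic function that it generates.

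We need some notation. For $0<r\le1$, let $L_r$ be the operator with measure $K_r(E)=r^{2s}K(rE)$. Then $L_r\in\A$, and the equation for $L$ in a ball of radius $r$ becomes an equation for $L_r$ in $B_1$. The operator is \emph{stable} if $K_r=K$ for all $r$.

A function $u\in L^1_{loc}(\R^n)$ is a \emph{solution} of $Lu=f$ in $\Omega$ if $uL\varphi\in L^1(\R^n)$ and $\int uL\varphi=\langle f,\varphi\rangle$ for all $\varphi\in C_c^\infty(\Omega)$. Nonnegative always means nonnegative in $\R^n$. We denote by $\Ha(L,\Omega)$ the set of nonnegative $h\in C^\infty(\R^n)$ with $Lh=0$ pointwise in $\Omega$. The subset $\Ha_b(L,\Omega)$ consists of those in $C_b^\infty$, that is, bounded on $\R^n$ with all their derivatives.

For $\gamma\in\R$, $\Z^\gamma=B^\gamma_{\infty,\infty}(\R^n)$ is the H\"older--Zygmund space, and $\Z^\gamma(B)$ is the space of restrictions to a ball $B$, with the quotient norm. It is the usual H\"older space if $\gamma>0$ is not an integer. For integers $k\ge1$ it is strictly contained in the Ln-Lipschitz space $C^{k-1,\ln L}$, and $L^\infty\subset\Z^0$.

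We say that $L$ satisfies $(K_\beta)$ if there is a constant $M$ such that
\begin{equation}\tag{$K_\beta$}
\|K_r\|_{\Z^{\beta-2s}(B_{1/2}(y))}\le M\,K_r(B_1(y))\quad\text{for all }0<r\le1,\ |y|\ge2 .
\end{equation}
For $\beta>2s$ this is a relative H\"older--Zygmund condition on the density of $K$. For $0<\beta<2s$ it is equivalent, up to the value of $M$, to the growth condition
\begin{equation}\label{growth}
K(B_\rho(y))\le M\Big(\frac\rho r\Big)^{n-2s+\beta}K(B_r(y)),\qquad 0<\rho\le r\le\min\{1,|y|/2\};
\end{equation}
see the beginning of Section 2. Our main result is the following.

\begin{theorem}\label{T1}
Let $L\in\A$ and $\beta>0$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $L$ satisfies $(K_\beta)$.
\item[(ii)] There is $C_1$ such that, for all $0<r\le1$ and $f\in\Z^{\beta-2s}(B_1)$, every nonnegative solution of $L_ru=f$ in $B_1$ satisfies
\begin{equation}\label{main}
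\|u\|_{\Z^\beta(B_{1/2})}\le C_1\Big(\|f\|_{\Z^{\beta-2s}(B_1)}+\inf_{B_{1/2}}u\Big).
\end{equation}
\item[(iii)] There is $C_2$ such that $\|h\|_{\Z^\beta(B_{1/2})}\le C_2\|h\|_{L^\infty(B_1)}$ for all $0<r\le1$ and $h\in\Ha_b(L_r,B_1)$.
\end{itemize}
Each of $M,C_1,C_2$ can be chosen in terms of any other one and $n,s,\lambda,\Lambda,\beta$.
\end{theorem}

\begin{remark}
The fractional Laplacian satisfies $(K_\beta)$ for every $\beta$. Taking $\beta=2s$ and $\beta=2s+\alpha$, we recover Theorems 1.1 and 1.3 of the H\"older and Schauder type in \cite{CLWX}, now for distributional solutions and with Zygmund norms at integer orders. Every measurable density comparable to $|y|^{-n-2s}$ satisfies $(K_{2s})$. For such densities, even bounded solutions may fail to satisfy estimates of higher order \cite{Se}.
\end{remark}

When $(K_\beta)$ fails for every $\beta>0$, no local continuity estimate survives.

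\begin{theorem}\label{T2}
Let $L\in\A$. The following statements are equivalent. In {\rm(b)--(e)}, $C$ and $\omega$ are independent of $0<r\le1$, $h\in\Ha_b(L_r,B_1)$ and $|y|\ge2$.
\begin{itemize}
\item[(a)] $L$ satisfies $(K_\beta)$ for some $\beta>0$.
\item[(b)] $\sup_{B_{1/2}}h\le C\inf_{B_{1/2}}h$.
\item[(c)] $|h(x)-h(0)|\le\omega(|x|)\|h\|_{L^\infty(B_1)}$ in $B_{1/2}$, for some $\omega$ with $\omega(0+)=0$.
\item[(d)] $h(0)\le C\int_{B_1}h$.
\item[(e)] $\int_0^1\rho^{2s-n-1}K_r(B_\rho(y))\,d\rho\le CK_r(B_1(y))$.
\end{itemize}
\end{theorem}

For $n>2s$, (e) is the scale invariant form of the relative Kato condition. Thus (b)$\Leftrightarrow$(e) extends \cite[Theorem 3]{BS} from stable operators to all of $\A$.

A stable operator has the form $K=t^{-1-2s}dt\,\sigma(d\theta)$ in polar coordinates $y=t\theta$. The admissible exponents can be read from the spectral measure $\sigma$.

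\begin{corollary}\label{C3}
Let $L\in\A$ be stable, $n\ge2$ and $0<\beta<2s$. Then \eqref{main} holds if and only if, for some $M$,
\begin{equation}\label{spec}
\sigma(B_\rho(\theta))\le M(\rho/r)^{n-1-2s+\beta}\sigma(B_r(\theta)),\qquad|\theta|=1,\ 0<\rho\le r\le1 .
\end{equation}
\end{corollary}

\begin{remark}
Suppose that $\sigma(B_\rho(\theta))\asymp\rho^d$ for $\theta$ in the support of $\sigma$, with $0\le d<n-1$. Then \eqref{main} holds exactly for $0<\beta\le2s+d+1-n$. For $\sum_i(-\partial_i^2)^s$ we have $d=0$. The optimal exponent is then $2s-1$ if $n=2$ and $s>1/2$, and there is no local modulus of continuity for any other $n\ge2$ and $s$.

Smoothness of the kernel is not sufficient. Let $n\ge1+2s$, and let $\sigma$ have a smooth even density that contains a sequence of bumps of radius $\rho_j$, each alone in a concentric cap of radius $r_j$, with $\rho_j/r_j\to0$. Then \eqref{spec} fails for every $\beta>0$. Compare the examples in \cite{BS}.
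\end{remark}

We turn to singularity and decay estimates of the type introduced in \cite{PQS} and obtained in \cite{CLWX} for $(-\Delta)^s$. Let $p>1$ and $m=2s/(p-1)$. We consider nonlinearities with the following property.

\smallskip
(H) $f$ is a Borel function and $|f(x,t)-b(x)t^p|\le\Theta(t)$ for $t\ge0$. Here $b$ is uniformly continuous on $\R^n$ and lies between two positive constants, $\Theta$ is nondecreasing, and $\Theta(t)=o(t^p)$ as $t\to\infty$.

\begin{theorem}\label{T4}
Let $L\in\A$ be stable, $n>2s$ and $p>1$. The following statements are equivalent.
\begin{itemize}
\item[(U)] There is $C$ such that, for every domain $\Omega$, every nonnegative solution $u\in C(\Omega)$ of $Lu=u^p$ in $\Omega$ satisfies $u(x)\le C\dist^{-m}(x,\partial\Omega)$. (For $\Omega=\R^n$ this means $u=0$.)
\item[(V)] $L$ satisfies the conditions of Theorem \ref{T2}, and zero is the only bounded continuous nonnegative solution of $Lu=u^p$ in $\R^n$.
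\end{itemize}
If they hold and $f$ satisfies {\rm(H)}, then every nonnegative solution $u\in C(\Omega)$ of $Lu=f(x,u)$ in $\Omega$ satisfies
\begin{equation}\label{univ}
u(x)\le C\big(1+\dist^{-m}(x,\partial\Omega)\big),\qquad C=C(L,p,b,\Theta).
\end{equation}
\end{theorem}

\begin{theorem}\label{T5}
Let $L\in\A$ be stable, $n>2s$, and assume the conditions of Theorem \ref{T2}. Then {\rm(U)} and \eqref{univ} hold in each of the following cases.
\begin{itemize}
\item[(i)] $1<p\le\frac n{n-2s}$.
\item[(ii)] $1<p<\frac{n+2s}{n-2s}$, and $K$ has a density $k$ which, for each $i$, is even in $y_i$ and nonincreasing in $|y_i|$.
\end{itemize}
\end{theorem}

\begin{remark}
Case (ii) applies to $k(y)=(|y_1|^a+\dots+|y_n|^a)^{-(n+2s)/a}$ for every $a>0$. The case $a=2$ is the fractional Laplacian, and for the other values the Kelvin transform is not available. The Liouville theorem in case (i) is elementary, and for bounded spectral densities it is contained in \cite{KL}.

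In case (ii) we compare pairs of intervals in the superlevel sets of the source term. This idea comes from OpenAI's proof of the Lane--Emden conjecture \cite{O}, and was adapted to the Riesz kernel by Mei and Wei \cite{MW}. A related argument for the scalar equation, without a virial identity, is in \cite{WX}. The kernels in these papers are radial, and the proofs in \cite{MW,WX} average over directions on the sphere. Here only the coordinate directions are available, and we localize by means of a concave weight.

We do not prove the Liouville theorem for an arbitrary stable operator when $\frac n{n-2s}<p<\frac{n+2s}{n-2s}$. We also do not treat the gradient terms considered in \cite{CLWX}.
\end{remark}

Section 2 shows that $(K_\beta)$ implies \eqref{main}. Section 3 proves the converse, Theorem \ref{T2} and Corollary \ref{C3}. Section 4 contains the proofs of Theorems \ref{T4} and \ref{T5}.

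\section{H\"older, Schauder and Zygmund regularity}

In Sections 2 and 3, the constants $c,C$ depend only on $n,s,\lambda,\Lambda$, on the exponents, radii and cutoffs involved, and on the constants in the hypotheses. All hypotheses pass from $L$ to $L_r$, so each estimate can also be used in smaller balls. We fix an even mollifier $\psi_\delta\in C_c^\infty(B_\delta)$, $\psi_\delta\ge0$.

Let $\Delta_j$, $j\ge0$, be the Littlewood--Paley operators. The multiplier of $\Delta_0$ is supported in $|\xi|\le2$, and that of $\Delta_j$, $j\ge1$, in $2^{j-1}\le|\xi|\le2^{j+1}$. The norm of $\Z^\gamma$ is $\|g\|_\gamma=\sup_j2^{j\gamma}\|\Delta_jg\|_{L^\infty}$. We use the following standard facts; see \cite{T} for background.

\begin{itemize}
\item[(Z1)] Finite measures embed in $\Z^{-n}$. Fixed dilations and convolution with a finite measure are bounded on $\Z^\gamma$. So is multiplication by $\eta$, with norm at most $C\|\eta\|_{C^N}$, $N=N(\gamma)$. Norm bounds persist under distributional limits.
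\item[(Z2)] The norm over a ball, or over $\R^n$, is bounded by a constant times the supremum of the norms over balls of a fixed radius centered in it.
\item[(Z3)] $\|g(\cdot+y)-g\|_{\gamma-s}\le C|y|^s\|g\|_\gamma$.
\item[(Z4)] If $\nu$ is a nonnegative measure and $\gamma<0$, then $\|\nu\|_\gamma\asymp\sup_{x,\,0<\rho\le1}\rho^{-n-\gamma}\nu(B_\rho(x))$.
\end{itemize}

For $\beta<2s$, applying (Z4) to $\eta K_r$, with $\eta\in C_c^\infty(B_{1/2}(y))$ nonnegative and equal to $1$ on $B_{1/4}(y)$, shows that $(K_\beta)$ implies \eqref{growth}. Conversely, if $\rho\le1/4$ and $B_\rho(z)$ meets $B_{1/2}(y)$, then $B_{1/4}(z)\subset B_1(y)$, and \eqref{growth} gives $K_r(B_\rho(z))\le C\rho^{n-2s+\beta}K_r(B_1(y))$. So (Z4), applied to the restriction of $K_r$ to $B_{1/2}(y)$, gives $(K_\beta)$. We allow any real $\beta$ in $(K_\beta)$. By (Z1), $(K_{2s-n})$ always holds.

The first two lemmas are of a known type; compare \cite{FR} and \cite[Section 3]{BS}.

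\begin{lemma}\label{basic}
There is $c_0\in(0,1)$ such that, for $L\in\A$, $0<\rho\le1$ and $|e|=1$,
\begin{gather}
\int\min\{1,|y|^2/\rho^2\}\,K(dy)\le C\rho^{-2s},\label{up}\\
K\big(\{|y|\le\rho,\ y\cdot e\ge c_0\rho\}\big)\ge c_0\rho^{-2s}.\label{low}
\end{gather}
Moreover, $A(\xi)\ge c\min\{|\xi|^2,|\xi|^{2s}\}$.
\end{lemma}

\begin{proof}
The mean of $1-\cos\xi\cdot y$ over $1\le\rho|\xi|\le2$ is at least $c\min\{1,|y|^2/\rho^2\}$. This gives \eqref{up}. Let $E$ be the set in \eqref{low} and take $\xi=Ne/\rho$, $N\ge1$. Use $1-\cos\xi\cdot y\le2$ on $\{|y|>\rho\}\cup E\cup(-E)$. Elsewhere, $1-\cos\xi\cdot y\le N^2\min\{c_0^2,|y|^2/\rho^2\}$. By \eqref{up} at the radii $\rho$ and $c_0\rho$,
\[
\lambda N^{2s}\le C+4\rho^{2s}K(E)+CN^2c_0^{2-2s}.
\]
Choosing $N$ large and then $c_0$ small gives \eqref{low}. The last claim follows from \eqref{ell} and $A(N\xi)\le N^2A(\xi)$, $N\in\mathbb N$.
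\end{proof}

\begin{lemma}\label{mult}
Let $\phi\in C_c^\infty(\R^n\setminus\{0\})$, $0<r\le1$ and $\mu\ge0$. Then
\begin{equation}\label{L1}
\big\|\F^{-1}[\phi(r\xi)A(\xi)]\big\|_{L^1}\le Cr^{-2s},\qquad
\Big\|\F^{-1}\Big[\frac{\phi(r\xi)}{A(\xi)+\mu}\Big]\Big\|_{L^1}\le Cr^{2s}.
\end{equation}
Consequently, for $v\in C_b^\infty$ and $\gamma\in\R$,
\begin{equation}\label{glob}
\|Lv\|_{\gamma-2s}\le C\|v\|_\gamma,\qquad\|v\|_\gamma\le C\big(\|Lv\|_{\gamma-2s}+\|v\|_{\gamma-s}\big).
\end{equation}
\end{lemma}

\begin{proof}
Replacing $L$ by $L_r$, we may take $r=1$. By \eqref{up}, $\|L\varphi\|_{L^1}\le C\|\varphi\|_{W^{2,1}}$, which is the first bound. Write $A=A_0+A_1$, according to $|y|\le1$ and $|y|>1$. On the support of $\phi$, all derivatives of $A_0$ are bounded by \eqref{up}. Also $A_0\ge c$ there, by \eqref{low} with $e=\xi/|\xi|$ and $\rho=\min\{1,1/|\xi|\}$. Since $e^{-tA_1}$ is the Fourier transform of a probability measure,
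\[
\|\F^{-1}[\phi e^{-tA}]\|_{L^1}\le\|\F^{-1}[\phi e^{-tA_0}]\|_{L^1}\le C\|\phi e^{-tA_0}\|_{C^{2n}}\le Ce^{-ct}.
\]
Multiply by $e^{-\mu t}$ and integrate in $t$ to get the second bound. Taking $\phi=1$ on $1/2\le|\xi|\le2$ and $r=2^{-j}$, we find $\|\Delta_jLv\|_{L^\infty}\asymp2^{2sj}\|\Delta_jv\|_{L^\infty}$ for $j\ge1$. Also $\|\Delta_0Lv\|_{L^\infty}\le C\|\Delta_0v\|_{C^2}\le C\|\Delta_0v\|_{L^\infty}$. This proves \eqref{glob}.
\end{proof}

Fix an even $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. For $0<\eps\le1$, let $L^\eps$ be the operator \eqref{L} with measure $\chi(y/\eps)K(dy)$, and set
\[
J_\eps=(1-\chi(y/\eps))K(dy),\qquad P_\eps=L^\eps+J_\eps(\R^n).
\]
Then $J_\eps$ is a finite measure, $P_\eps u(x)$ depends only on the values of $u$ in $B_\eps(x)$, and
\begin{equation}\label{split}
Lu=P_\eps u-J_\eps*u .
\end{equation}
By (Z1), both bounds in \eqref{glob} hold for $P_\eps$, with constants depending on $\eps$.

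\begin{lemma}\label{loc}
Let $\beta>0$ and $0<r<R\le1$. If $\eps\le\eps_0(n,s,\beta,R-r)$, then for all $u\in C^\infty(\R^n)$,
\[
\|u\|_{\Z^\beta(B_r)}\le C\big(\|P_\eps u\|_{\Z^{\beta-2s}(B_R)}+\|u\|_{L^1(B_R)}\big).
\]
\end{lemma}

\begin{proof}
For $\eta,v\in C_c^\infty(\R^n)$,
\[
P_\eps(\eta v)-\eta P_\eps v=vL^\eps\eta-\int\big(\eta(\cdot+y)-\eta\big)\big(v(\cdot+y)-v\big)\chi(y/\eps)K(dy).
\]
Every derivative of $\eta(\cdot+y)-\eta$ is $O(|y|)$, and $\int_{B_1}|y|^{1+s}K(dy)\le C$ by \eqref{up}. Hence (Z1) and (Z3) give
\begin{equation}\label{comm}
\|P_\eps(\eta v)-\eta P_\eps v\|_{\gamma-s}\le C\|v\|_\gamma .
\end{equation}
Choose an integer $N$ with $Ns-n\ge\beta$. Put $\eps_0=(R-r)/(3N)$, $r_k=R-3k\eps$ and $\gamma_k=\min\{\beta,ks-n\}$. For $0\le k<N$, take $\eta\in C_c^\infty(B_{r_k-2\eps})$ equal to $1$ on $B_{r_{k+1}}$, and $\tilde\eta\in C_c^\infty(B_{r_k})$ equal to $1$ on $B_{r_k-\eps}$. With $v=\tilde\eta u$ we have $\eta v=\eta u$ and $\eta P_\eps v=\eta P_\eps u$. Since $\gamma_{k+1}\le\gamma_k+s$, \eqref{glob} for $P_\eps$ and \eqref{comm} yield
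\[
\|u\|_{\Z^{\gamma_{k+1}}(B_{r_{k+1}})}\le\|\eta v\|_{\gamma_{k+1}}\le C\big(\|P_\eps u\|_{\Z^{\beta-2s}(B_R)}+\|u\|_{\Z^{\gamma_k}(B_{r_k})}\big).
\]
Iterate, starting from $\|u\|_{\Z^{-n}(B_R)}\le C\|u\|_{L^1(B_R)}$.
\end{proof}

The kernel condition enters through the next lemma.

\begin{lemma}\label{Jlem}
Assume $(K_\beta)$ for some $\beta\in\R$. For $0<\eps,R\le1$ and $y\in\R^n$,
\[
\|J_\eps\|_{\Z^{\beta-2s}(B_R(y))}\le CJ_{\eps/4}(B_{R+\eps}(y)).
\]
In particular, $\|J_\eps\|_{\beta-2s}\le C$.
\end{lemma}

\begin{proof}
Let $\rho=\eps/8$ and $z\in B_R(y)$. If $|z|<3\rho$, then $J_\eps$ vanishes on $B_\rho(z)$. Otherwise $(K_\beta)$ at scale $\rho$ and (Z1) give
$\|J_\eps\|_{\Z^{\beta-2s}(B_{\rho/2}(z))}\le CK(B_\rho(z))=CJ_{\eps/4}(B_\rho(z))$.
Both claims follow from (Z2).
\end{proof}

\begin{lemma}\label{harm}
Assume $(K_\beta)$ with $\beta>0$. If $0<r<R\le1$ and $h\in\Ha(L,B_R)$, then $\|h\|_{\Z^\beta(B_r)}\le C\int_{B_R}h$.
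\end{lemma}

\begin{proof}
Let $R'=(r+R)/2$, and fix $\eps<(R-R')/4$ for which Lemma \ref{loc} applies to $r,R'$. Take $\varphi\in C_c^\infty(B_{R'+3\eps})$ with $\varphi\ge\mathbf 1_{B_{R'+2\eps}}$. By \eqref{split}, $J_{\eps/4}*h=P_{\eps/4}h$ in $B_R$. Since $h\ge0$ and $K$ is symmetric,
\begin{equation}\label{tail}
\int h(y)J_{\eps/4}(B_{R'+2\eps}(y))\,dy\le\int\varphi\,(J_{\eps/4}*h)=\int h\,P_{\eps/4}\varphi\le C\int_{B_R}h .
\end{equation}
Take $\eta\in C_c^\infty(B_{R'+\eps})$ equal to $1$ on $B_{R'}$. Then $\eta P_\eps h=\eta(J_\eps*h)=\int h(y)\,\eta J_\eps(\cdot-y)\,dy$. By Minkowski's inequality, Lemma \ref{Jlem} and \eqref{tail},
\[
\|\eta P_\eps h\|_{\beta-2s}\le\int h(y)\,\|\eta J_\eps(\cdot-y)\|_{\beta-2s}\,dy\le C\int_{B_R}h .
\]
Now apply Lemma \ref{loc}.
\end{proof}

To replace the integral by an infimum we use a barrier. It needs no condition on $K$ beyond \eqref{ell}.

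\begin{lemma}\label{bar}
Let $\kappa=c_0^2/8$. If $h\in\Ha(L,B_{1+2\kappa})$, then
\[
\int_{B_{1+2\kappa}}h\le C\int_{B_1}h,\qquad\inf_{B_1}h\le C\inf_{B_{1+\kappa}}h .
\]
\end{lemma}

\begin{proof}
Let $1\le|x|\le1+2\kappa$. If $y$ lies in the set \eqref{low} with $\rho=c_0$ and $e=-x/|x|$, then $|x+y|^2\le|x|^2-c_0^2\le(1-\kappa)^2$. So a function $\Phi_1\in C_c^\infty(B_1)$ with $\Phi_1\ge\mathbf 1_{\bar B_{1-\kappa}}$ satisfies $L\Phi_1(x)\le-c$. Take $\Phi_2\in C_c^\infty(B_{1+2\kappa})$ with $\Phi_2\ge\mathbf 1_{B_{1+\kappa}}$, and let $\Phi=N\Phi_1+\Phi_2$ with $N$ large. Then
\[
|L\Phi|\le C\ \text{ in }\R^n,\qquad L\Phi\le-1\ \text{ in }B_{1+2\kappa}\setminus B_1,\qquad L\Phi\le0\ \text{ outside }B_{1+2\kappa}.
\]
The first inequality follows from $\int hL\Phi=0$. For the second, we may assume that $t=\inf_{B_1}h/\|\Phi\|_{L^\infty}>0$. The function $h-t\Phi$ is nonnegative in $\bar B_1$ and outside $B_{1+2\kappa}$. In between, $L(h-t\Phi)>0$, so it has no negative minimum. Hence $h\ge t$ in $B_{1+\kappa}$.
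\end{proof}

It remains to construct the potential of $f$.

\begin{lemma}\label{pot}
Let $\beta>0$ and $f\in\Z^{\beta-2s}(B_1)$. There is a solution $w\in\Z^\beta$ of $Lw=f$ in $B_1$ with $\|w\|_\beta\le C\|f\|_{\Z^{\beta-2s}(B_1)}$.
\end{lemma}

\begin{proof}
Extend $f$ to a distribution $F$ supported in $B_2$ with $\|F\|_{\beta-2s}\le C\|f\|_{\Z^{\beta-2s}(B_1)}$. Set $F'=F-\frac12F(\cdot+4e_1)-\frac12F(\cdot-4e_1)$. Then $F'=f$ in $B_1$ and $\widehat{F'}=(1-\cos4\xi_1)\widehat F$. Define $\widehat{w_j}=\widehat{\Delta_jF'}/A$. Since $A\ge c|\xi|^2$ for $|\xi|\le2$, we have $|\widehat{w_0}|\le C\|F\|_{\beta-2s}$. Together with \eqref{L1}, this gives $\|w_j\|_{L^\infty}\le C2^{-j\beta}\|F\|_{\beta-2s}$ for all $j\ge0$. So $w=\sum_jw_j$ converges uniformly, satisfies the stated bound, and solves $Lw=F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, {\rm(i)$\Rightarrow$(ii)}]
It suffices to treat $r=1$. We first claim that
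\begin{equation}\label{H}
\|h\|_{\Z^\beta(B_{5/8})}\le C\int_{B_{3/4}}h\le C\inf_{B_{1/2}}h\qquad\text{for }h\in\Ha(L,B_{7/8}).
\end{equation}
The first inequality is Lemma \ref{harm}. For the second, normalize $\int_{B_{3/4}}h=1$. Finitely many applications of the first part of Lemma \ref{bar}, rescaled, give $\int_{B_{1/16}}h\ge c$. So $h(x_1)\ge c$ for some $x_1\in B_{1/16}$. By the H\"older bound, $h\ge c$ in a ball of fixed radius around $x_1$. Finitely many applications of the second part of Lemma \ref{bar} give $h\ge c$ in $B_{9/16}(x_1)\supset B_{1/2}$. All balls used lie in $B_{7/8}$, because $\kappa\le1/8$. This proves \eqref{H}.

Now let $u$ be as in (ii), take $w$ from Lemma \ref{pot}, and put $h=u-w+\|w\|_{L^\infty}$. This is a nonnegative solution of $Lh=0$ in $B_1$. For $\delta<1/8$ and $x\in B_{7/8}$, Fubini's theorem gives $L(h*\psi_\delta)(x)=\int hL[\psi_\delta(x-\cdot)]=0$. It applies because, outside $B_1$, the integrand defining $L[\psi_\delta(x-\cdot)]$ has one sign. So \eqref{H} holds for $h*\psi_\delta$. These functions are therefore bounded in $\Z^\beta(B_{5/8})$ and converge uniformly in $B_{1/2}$. Hence \eqref{H} holds for $h$, and \eqref{main} follows from Lemma \ref{pot}.
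\end{proof}

The implication (ii)$\Rightarrow$(iii) is immediate.

\section{Necessity of the kernel condition and Harnack's inequality}

We begin with a rescaling at a weighted maximum point, as in \cite{PQS,CLWX}.

\begin{lemma}\label{maxpt}
Let $u\in\Ha_b(L_r,B_1)$ and $u(0)>N\int_{B_1}u$. Then there are $r'\le r$ and $h\in\Ha_b(L_{r'},B_1)$ with
\[
h(0)=1,\qquad h\le2^n\ \text{ in }B_1,\qquad\int_{B_1}h\le2^n/N .
\]
In particular, {\rm(c)} implies {\rm(d)} in Theorem \ref{T2}.
\end{lemma}

\begin{proof}
Let $a$ maximize $(1-|x|)^nu(x)$ on $\bar B_1$. Put $d=(1-|a|)/2$, $r'=rd$ and $h(x)=u(a+dx)/u(a)$. Maximality gives $h\le2^n$ in $B_1$ and $(2d)^nu(a)\ge u(0)$. The bound on the integral follows by a change of variables. If (c) holds, then $h\ge1/2$ in a ball of fixed radius, so $N\le C$.
\end{proof}

Let $\Gamma_t=\F^{-1}e^{-tA}$ be the heat kernel, a smooth even probability density. By Fourier inversion, \eqref{ell} and Lemma \ref{basic}, we have $\Gamma_t\le Ct^{-n/2}$ for $t\ge1$. For $t\le1$ we have $\Gamma_t(0)\ge ct^{-n/(2s)}$ and $|\nabla\Gamma_t|\le Ct^{-(n+1)/(2s)}$. Hence
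\begin{equation}\label{heat}
\Gamma_t(x)\ge ct^{-n/(2s)}\quad\text{for }|x|\le ct^{1/(2s)},\ 0<t\le1 .
\end{equation}
The next lemma provides harmonic functions that detect $K$ near a given point.

\begin{lemma}\label{test}
Let $L\in\A$ and $|y|\ge2$. Let $T$ be the restriction of $K(\cdot-y)$ to $B_1$, so that its mass is $\tau=K(B_1(y))$. There is a solution $w\in L^1(\R^n)$ of $Lw=T$ in $B_1$ such that
\begin{equation}\label{w}
w\ge c\int_0^1\Gamma_t*T\,dt,\qquad\|w\|_{L^1}+\sup_j2^{2sj}\|\Delta_jw\|_{L^1}\le C\tau .
\end{equation}
For $0<\delta<1$, put $w_\delta=w*\psi_\delta$. Then $h_\delta=w_\delta+\psi_\delta(\cdot-y)$ belongs to $\Ha_b(L,B_{1-\delta})$ and equals $w_\delta$ in $B_1$.
\end{lemma}

\begin{proof}
Let $G=\int_0^\infty e^{-\mu t}\Gamma_t\,dt$. We fix $\mu\in(0,1]$ so small that
\[
\mu\sup_x\int_{B_1(x)}G\le\mu\int_0^\infty e^{-\mu t}\min\{1,Ct^{-n/2}\}\,dt\le\frac12 .
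\]
The map $S\nu=\mu\mathbf 1_{B_1}(G*\nu)$ then reduces the mass of a nonnegative measure by at least one half. So $\nu=\sum_{k\ge0}S^kT$ satisfies $\nu\ge T$ and has mass at most $2\tau$. Put $w=G*\nu$. Since $\widehat G=1/(A+\mu)$,
\[
Lw+\mu w=\nu=T+\mu\mathbf 1_{B_1}w .
\]
Thus $Lw=T$ in $B_1$. The bounds \eqref{w} follow from $w\ge G*T$, $\|G\|_{L^1}=1/\mu$ and \eqref{L1}. Finally, $L[\psi_\delta(\cdot-y)]=-T*\psi_\delta=-Lw_\delta$ in $B_{1-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, {\rm(iii)$\Rightarrow$(i)}]
Statement (iii) implies (c) of Theorem \ref{T2}, and hence (d) by Lemma \ref{maxpt}. Fix $|y|\ge2$ and use the notation of Lemma \ref{test}, with $\delta<1/8$. Applying (d) to $h_\delta$ in balls of radius $1/8$, we get $w_\delta\le C\tau$ in $B_{3/4}$. Then (iii), at scale $3/4$, gives $\|w_\delta\|_{\Z^\beta(B_{3/8})}\le C\tau$. Let $\eps=1/16$. Multiplying $w_\delta$ by a cutoff and using \eqref{glob} for $P_\eps$, we obtain
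\begin{equation}\label{Pw}
\|P_\eps w_\delta\|_{\Z^{\beta-2s}(B_{1/4})}\le C\tau .
\end{equation}

Suppose that $(K_{\beta'})$ is already known for some $\beta'\in\R$. By Lemma \ref{Jlem} and \eqref{w},
\begin{equation}\label{Jw}
\|\Delta_j(J_\eps*w_\delta)\|_{L^\infty}\le\sum_{|i-j|\le1}\|\Delta_iJ_\eps\|_{L^\infty}\|\Delta_jw\|_{L^1}\le C2^{-j\beta'}\tau .
\end{equation}
In $B_{1/4}$ we have $T*\psi_\delta=P_\eps w_\delta-J_\eps*w_\delta$. Put $\beta''=\min\{\beta,\beta'+2s\}$, combine \eqref{Pw} and \eqref{Jw}, and let $\delta\to0$. By the symmetry of $K$,
\[
\|K\|_{\Z^{\beta''-2s}(B_{1/4}(y))}\le CK(B_1(y)),\qquad|y|\ge2 .
\]
The same argument applies to each $K_r$. Applying it to $K_{r/2}$, we get
\[
\|K_r\|_{\Z^{\beta''-2s}(B_{1/8}(z))}\le CK_r(B_{1/2}(z))\le CK_r(B_1(y)),\qquad z\in B_{1/2}(y).
\]
By (Z2), this is $(K_{\beta''})$. Starting from $(K_{2s-n})$, we reach $(K_\beta)$ in finitely many steps.
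\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, (a) implies (b) and (c). Clearly (b) implies (d), and (c) implies (d) by Lemma \ref{maxpt}.

Assume (d). Applied to $h_\delta$ in $B_{1/2}$, it gives $w_\delta(0)\le C\tau$ for $\delta<1/2$. By \eqref{w}, Fatou's lemma and \eqref{heat},
\[
\int_0^1t^{-n/(2s)}K\big(B_{ct^{1/(2s)}}(y)\big)\,dt\le C\int_0^1(\Gamma_t*T)(0)\,dt\le CK(B_1(y)).
\]
Substitute $\rho=ct^{1/(2s)}$. Since the range $c\le\rho\le1$ is trivial, we obtain (e) for $K$, and likewise for every $K_r$.

Assume (e). Fix $y\neq0$, and put $a(\rho)=\rho^{2s-n}K(B_\rho(y))$ and $\Psi(r)=\int_0^ra(\rho)\,d\rho/\rho$. After scaling, (e) says that $\Psi(r)\le C_3a(r)$ for $r\le\min\{1,|y|/2\}$. Since $a(r)=r\Psi'(r)$ almost everywhere, $r^{-\beta}\Psi(r)$ is nondecreasing in this range for $\beta=\min\{s,1/C_3\}$. For $\rho\le r/2$ it follows that
\[
a(\rho)\le C\Psi(2\rho)\le C(\rho/r)^\beta\Psi(r)\le C(\rho/r)^\beta a(r).
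\]
This is \eqref{growth}, the range $r/2<\rho\le r$ being trivial. Hence (a) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
By homogeneity, \eqref{growth} reduces to the case $y=\theta$, $|\theta|=1$, $r\le1/2$. For $\rho\le1/2$, polar coordinates give
\[
c\rho\,\sigma(B_{\rho/2}(\theta))\le K(B_\rho(\theta))\le C\rho\,\sigma(B_{2\rho}(\theta)).
\]
So \eqref{growth} and \eqref{spec} imply each other in the range $\rho\le r/4$. Both are trivial for $r/4<\rho\le r$. Now apply Theorem \ref{T1}.
\end{proof}

\section{A priori estimates}

In this section $L$ is stable, $n>2s$, and the constants may depend on $L$ and $p$. Now $\Gamma_t(x)=t^{-n/(2s)}\Gamma_1(t^{-1/(2s)}x)$, and \eqref{heat} holds for all $t>0$. The potential kernel $V=\int_0^\infty\Gamma_t\,dt$ is homogeneous of degree $2s-n$, and $V(x)\ge c|x|^{2s-n}$. Since $|\Gamma_t*g|\le\min\{\|g\|_{L^\infty},Ct^{-n/(2s)}\|g\|_{L^1}\}$,
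\begin{equation}\label{V}
\|V*g\|_{L^\infty}\le C\|g\|_{L^\infty}^{1-2s/n}\|g\|_{L^1}^{2s/n}.
\end{equation}
Thus $V\in L^1_{loc}$ and $VL\varphi\in L^1$ for $\varphi\in C_c^\infty$. From $\partial_t\Gamma_t=-L\Gamma_t$ we get $\int VL\varphi=\varphi(0)$.

\begin{proof}[Proof of Theorem \ref{T4}]
\emph{{\rm(U)} implies {\rm(V)}.} The Liouville property is contained in (U). Suppose that (d) of Theorem \ref{T2} fails. By Lemma \ref{maxpt}, for each $\delta>0$ there is $h\in\Ha_b(L,B_1)$ with $h(0)=1$, $h\le2^n$ in $B_1$ and $\int_{B_1}h\le\delta$. For $N\ge1$, $0<\rho<1$ and $0\le w\le1$, \eqref{V} gives
\[
Sw:=V*\big(\mathbf 1_{B_\rho}(Nh+w)^p\big)\le C\big(N^p\delta^{2s/n}+\rho^{2s}\big).
\]
Fix $\rho$ small, independently of $N$, and then $\delta=\delta(N)$, so that the right side is at most $1$. The iterates $S^k0$ increase to a fixed point $w$ of $S$. It is continuous, being the potential of a bounded function with compact support. So $u=Nh+w$ solves $Lu=u^p$ in $B_\rho$, and $u(0)\ge N$. As $N$ is arbitrary, (U) fails.

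\smallskip
\emph{{\rm(V)} implies \eqref{univ}.} Otherwise there are $\Omega_k,f_k,u_k,x_k$, with the same $b$ and $\Theta$, such that $r_k^mu_k(x_k)\to\infty$, where $r_k=\frac12\min\{1,\dist(x_k,\partial\Omega_k)\}$. As in \cite{CLWX}, let $a_k$ maximize $(r_k-|x-x_k|)^mu_k(x)$ on $\bar B_{r_k}(x_k)$. Set
\[
\ell_k=u_k(a_k)^{-1/m},\qquad R_k=\frac{r_k-|a_k-x_k|}{2\ell_k},\qquad v_k(x)=\ell_k^mu_k(a_k+\ell_kx).
\]
Maximality gives $\ell_k\to0$, $R_k\to\infty$ and $v_k\le2^m$ in $B_{R_k}$. Also $v_k(0)=1$ and, since $m+2s=mp$,
\[
Lv_k=b(a_k+\ell_kx)v_k^p+e_k\ \text{ in }B_{R_k},\qquad|e_k|\le\ell_k^{mp}\Theta(2^m\ell_k^{-m})\to0 .
\]
By (V), $(K_\beta)$ holds for some $\beta\in(0,2s)$. By Theorem \ref{T1}, a subsequence of $v_k$ converges locally uniformly to a function $v$ with $0\le v\le2^m$ and $v(0)=1$. We may assume that $b(a_k)\to b_0>0$.

We show that nothing is lost at infinity. Take $\eta\in C_c^\infty(B_2)$ with $\eta\ge\mathbf 1_{B_1}$, and test the equation with $\eta(x/R)$. The function $L[\eta(\cdot/R)](y)$ is at most $CR^{-2s}$ in $B_{2R}$, and at most $-K(B_R(y))$ outside. Since $Lv_k\ge e_k$, we get
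\[
\limsup_{k\to\infty}\int_{|y|\ge2R}v_k(y)K(B_R(y))\,dy\le CR^{n-2s}.
\]
By homogeneity, \eqref{growth} holds for all $r\le|y|/2$. If $\varphi\in C_c^\infty(B_\rho)$, $R\ge\rho$ and $|y|\ge2R$, it gives
$|L\varphi(y)|\le\|\varphi\|_{L^\infty}K(B_\rho(y))\le C_\varphi R^{2s-n-\beta}K(B_R(y))$. Therefore
\[
\limsup_{k\to\infty}\int_{|y|\ge2R}v_k|L\varphi|\le C_\varphi R^{-\beta}.
\]
Letting $k\to\infty$ and then $R\to\infty$, we find $Lv=b_0v^p$ in $\R^n$. A constant multiple of $v$ contradicts (V).

Finally, let $Lu=u^p$ in $\Omega$ and $R<\dist(x,\partial\Omega)$. Apply \eqref{univ} to $R^mu(x+R\,\cdot)$ in $B_1$. This gives $u(x)\le CR^{-m}$, which is (U).
\end{proof}

For Theorem \ref{T5} we need an inequality for potentials. Let $g\in C_c(\R^n)$, $g\ge0$. For $0<\tau<g(x)$, consider the line through $x$ in the direction $e_i$. Let $a_i^\pm(x,\tau)$ be the endpoints of the component of $\{g>\tau\}$ on this line that contains $x$. Their $i$-th coordinates are semicontinuous in $(x,\tau)$, and $g(a_i^\pm)=\tau$. For a Borel function $U\ge0$, put
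\[
\B_i(U)=\int_{\R^n}\int_0^{g(x)}\frac{U(a_i^+(x,\tau))+U(a_i^-(x,\tau))}2\,d\tau\,dx .
\]
Inequality \eqref{pair} below is the interval comparison of \cite{O,MW}, written for a general monotone profile.

\begin{lemma}\label{int}
If $K$ has a density as in Theorem \ref{T5}\,{\rm(ii)}, then
\[
\sum_{i=1}^n\B_i(V*g)\ge\frac{n+2s}2\int g\,(V*g).
\]
\end{lemma}

\begin{proof}
Fix $i$. The nonnegative integrable functions that are even in $z_i$ and nonincreasing in $|z_i|$ form a class closed under convolution. Indeed, by the layer cake formula, it is enough to convolve the indicators of two centered intervals. Let $A_N$ be the symbol associated with $k_N=\min\{k,N\}$. The function $\F^{-1}e^{-tA_N-\eps|\xi|^2}$ is a positive combination of convolutions of a Gaussian with the powers $k_N^{*j}$, $j\ge0$, so it lies in the class. Letting $N\to\infty$ and then $\eps\to0$, we see that $\Gamma_t$ does too.

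Let $\gamma\in C^1(\R)$ be nonnegative, even, and nonincreasing on $[0,\infty)$. Let $I,I'$ be intervals with half-lengths $l,l'$, whose centers differ by $d$. Put $Q(l,l',d)=\int_I\int_{I'}\gamma(x-y)\,dy\,dx$. As above, $Q$ is even in $d$ and nonincreasing in $|d|$, so $d\,\partial_dQ\le0$. Differentiating under a common dilation of $l,l',d$, we get
\[
l\,\partial_lQ+l'\partial_{l'}Q+d\,\partial_dQ=\int_I\int_{I'}\big(2\gamma(z)+z\gamma'(z)\big)\,dy\,dx,\qquad z=x-y .
\]
Hence
\begin{equation}\label{pair}
\frac{|I|}2\sum_{a\in\partial I}\int_{I'}\gamma(a-y)\,dy+\frac{|I'|}2\sum_{a\in\partial I'}\int_I\gamma(x-a)\,dx\ge\int_I\int_{I'}\big(2\gamma(z)+z\gamma'(z)\big)\,dy\,dx .
\end{equation}

Write $x=(x',x_i)$ and $y=(y',y_i)$. Apply \eqref{pair} with $\gamma=\Gamma_t(x'-y',\cdot)$, to a component $I$ of $\{g(x',\cdot)>\tau\}$ and a component $I'$ of $\{g(y',\cdot)>\tau'\}$. Sum over the components and integrate in $x',y',\tau,\tau'$. All integrands are bounded and have bounded support. We obtain
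\[
2\B_i(\Gamma_t*g)\ge\iint g(x)g(y)\,(2\Gamma_t+z_i\partial_i\Gamma_t)(x-y)\,dx\,dy .
\]
Let $e(t)=\int g\,(\Gamma_t*g)$. Since $z\cdot\nabla\Gamma_t=-n\Gamma_t-2st\,\partial_t\Gamma_t$, summing over $i$ gives
$2\sum_i\B_i(\Gamma_t*g)\ge ne(t)-2st\,e'(t)$.
We have $e(t)\le C_g\min\{1,t^{-n/(2s)}\}$, so $te(t)\to0$ as $t\to0$ and as $t\to\infty$. Integrating by parts in $t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
By Theorem \ref{T4}, it suffices to show that a bounded continuous nonnegative solution $u$ of $Lu=u^p$ in $\R^n$ vanishes. The functions $u_R=R^mu(R\,\cdot)$ are solutions of the same kind. Unless indicated, the constants below do not depend on $u$.

\smallskip
\emph{Step 1: representation, and case {\rm(i)}.} After mollifying, the equation gives
$\Gamma_t*u-\Gamma_{t'}*u=\int_t^{t'}\Gamma_\tau*u^p\,d\tau$ for $0<t<t'$. By Jensen's inequality, $\partial_t(\Gamma_t*u)\le-(\Gamma_t*u)^p$. Hence $\Gamma_t*u\le((p-1)t)^{-1/(p-1)}$. It follows that $u=V*u^p$ and $\int_1^\infty\Gamma_t*u^p\,dt\le C$. By \eqref{heat},
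\begin{equation}\label{mass}
\int\min\{1,|x-y|^{2s-n}\}\,u^p(y)\,dy\le C,\qquad x\in\R^n .
\end{equation}
Applied to $u_R$, this gives $\int_{B_R}u^p\le CR^{n-mp}$. In case (i) we have $n\le mp$, so $u^p\in L^1$. If $u\not\equiv0$, then $u=V*u^p\ge c_u(1+|x|)^{2s-n}$. The $p$-th power of this function is not integrable, a contradiction.

\smallskip
\emph{Step 2: localization in case {\rm(ii)}.} The kernel $V$ is a nonnegative solution of $LV=0$ in $\R^n\setminus\{0\}$. By Theorem \ref{T1} and homogeneity, $V(x)\le C|x|^{2s-n}$ almost everywhere. Set
\[
\zeta=(1-|x|^2)_+,\qquad q=\frac p{p-1},\qquad g=\zeta^qu^p,\qquad U=V*g,
\]
\[
X=\int\zeta^{2q}u^{p+1},\qquad E=\int_{B_2}u^{p+1},\qquad D(x)=\int_{B_2}|x-y|^{q+2s-n}u^p(y)\,dy .
\]
Since $\zeta$ is Lipschitz, $\zeta^q(y)\le(1+\eps)\zeta^q(x)+C_\eps|x-y|^q$ for all $x,y$ and $\eps>0$. Using $u=V*u^p$, and \eqref{mass} for $|y|\ge2$, we obtain
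\begin{equation}\label{UU}
U\le(1+\eps)\zeta^qu+C_\eps D,\qquad\zeta^qu\le(1+\eps)U+C_\eps D+C\qquad\text{in }\bar B_1 .
\end{equation}
At a point where $g=\tau>0$, we have $\zeta^qu=\zeta\tau^{1/p}$. The function $\zeta$ is concave on $B_1$. So its mean at the two endpoints of an interval in $B_1$ is at most its mean over the interval. Therefore
\begin{equation}\label{conc}
\B_i(\zeta^qu)\le\int\zeta(x)\int_0^{g(x)}\tau^{1/p}\,d\tau\,dx=\frac p{p+1}X .
\end{equation}

\smallskip
\emph{Step 3: the error terms.} We claim that, for some $\alpha=\alpha(n,s,p)\in(0,1)$,
\begin{equation}\label{err}
\B_i(D)+\int gD\le C(1+E^\alpha).
\end{equation}
Let $\nu=n-2s-q$. If $\nu\le0$, then $D\le C$ in $\bar B_1$ and $\int g\le C$ by \eqref{mass}, and the claim follows. Let $\nu>0$, so that $n\ge2$. Put $F(x')=\int(\mathbf 1_{B_2}u^p)(x',x_i)\,dx_i$. By \eqref{mass} and H\"older's inequality,
\[
\|F\|_{L^1}\le C,\qquad\|F\|_{L^{(p+1)/p}}\le CE^{p/(p+1)}.
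\]
In $\bar B_1$ we have $D(x)\le\int_{|x'-y'|\le3}|x'-y'|^{-\nu}F(y')\,dy'$, and this bound does not depend on $x_i$. So both terms in \eqref{err} are at most
\[
Y=\iint_{|x'-y'|\le3}F(x')F(y')|x'-y'|^{-\nu}\,dx'\,dy' .
\]
Since $pq\ge4$ and $(n-2s)p<n+2s$, we have $\nu p<n+2s-4<n-1$. Choose $q_1>p$ with $\nu q_1<n-1$, and define $q_2$ by $1/q_1+2/q_2=2$. Young's inequality in $\R^{n-1}$ and interpolation, with $\vartheta=(p+1)/(2q_1)<1$, give
\[
Y\le C\|F\|_{L^{q_2}}^2\le C\|F\|_{L^1}^{2-2\vartheta}\|F\|_{L^{(p+1)/p}}^{2\vartheta}\le CE^{p/q_1}.
\]
This proves \eqref{err}.

\smallskip
\emph{Step 4: conclusion.} Multiply the second inequality in \eqref{UU} by $g$ and integrate. Then use Lemma \ref{int}, the first inequality in \eqref{UU}, \eqref{conc} and \eqref{err}. We get
\[
X\le(1+\eps)\int gU+C_\eps(1+E^\alpha)\le(1+\eps)^2\frac{2np}{(n+2s)(p+1)}X+C_\eps(1+E^\alpha).
\]
The fraction is less than $1$ precisely when $p<\frac{n+2s}{n-2s}$. Fixing $\eps$ small, we conclude that
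\[
\int_{B_{1/2}}u^{p+1}\le C\Big(1+\Big(\int_{B_2}u^{p+1}\Big)^\alpha\Big).
\]
Let $\mathcal E(R)=1+\int_{B_2}u_R^{p+1}$. The last inequality, applied to $u_{4R}$, gives $\mathcal E(R)\le C\mathcal E(4R)^\alpha$. Hence $\mathcal E(R)\le C^{1/(1-\alpha)}\mathcal E(4^kR)^{\alpha^k}$ for every $k$. Since $u$ is bounded, $\mathcal E$ grows at most polynomially, and the last factor tends to $1$. Thus $\mathcal E\le C$, that is,
\[
\int_{B_{2R}}u^{p+1}\le CR^{n-m(p+1)} .
\]
The exponent is negative for $p<\frac{n+2s}{n-2s}$. Letting $R\to\infty$ gives $u\equiv0$.
\end{proof}

\end{document}
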